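\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Resonances in the Peeling Bifurcation of Toroidal Chaotic Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When an $n$-fold rotation axis crosses a toroidal chaotic attractor, the $n$ sheets of the cover are glued together, but the dynamics need not mix them. Working on the branched manifold, we determine the number of covering attractors, and the number of bands in each, for every $n$ and every position of the two punctures. The cover is mixing except at resonances. These are of exactly two kinds and form finitely many curves and points. For piecewise linear expanding return maps, the rate at which symmetry is restored is bounded above and below by constant multiples of the distance to the nearest resonance. The results are applied to three-branch circle maps, where a cover can split into $n$ attractors in the middle of the peeling bifurcation.
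\end{abstract}

\pacs{05.45.-a}

\maketitle

\section{Introduction}
\label{sec:intro}

A chaotic attractor without symmetry can be lifted to a covering attractor with a rotation symmetry, and the result depends on where the rotation axis is placed \cite{Mir93,Let01}. The R\"ossler attractor is the standard example. An axis far away produces two separate copies, an axis through the central hole produces a single attractor, and an axis through the attractor produces a Lorenz-like cover. The passage between these cases is the peeling bifurcation \cite{Let01}.

Letellier, Gilmore, and Jones \cite{LGJ} extended this construction to toroidal attractors, which the axis punctures twice. They obtained the return map of the double cover and a rule for lifting symbol sequences. The picture inherited from the R\"ossler case is that the copies merge when the axis enters the attractor. Whether they always merge, and how quickly trajectories then spread among them, was not decided there. Later work has refined the topological description of the attractors themselves \cite{Man21,Cha22}.

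Related questions have been studied in ergodic theory. The double cover of a rigid rotation is Veech's skew product \cite{Vee69}. Guenais and Parreau \cite{Gue06} characterized the ergodicity of its $n$-fold version, and Ferenczi and Hubert \cite{Fer21} its minimality for prime $n$. For a chaotic base, the closest result known to us is that of Choe, Hamachi, and Nakada \cite{Cho04}, who found the single exceptional interval for two-fold extensions of the doubling map. General regularity and aperiodicity criteria for extensions of interval maps are given in \cite{Pol99,Aar04}. Keller and Liverani \cite{Kel09} obtained first-order formulas for escape and exchange rates along small perturbations of a fixed system. These works do not list the exceptional positions for a folded circle map, or estimate the rate over all positions.

In the present work we do both. We attach a pair of integers $(m,\ell)$ to each position of the axis, and prove that the $n$-fold cover consists of $\gcd(n,m,\ell)$ attractors with $\gcd(n,m)$ bands in all (Theorem 2). No Markov partition is assumed, and the number of branches is arbitrary. We then prove that, in piecewise linear coordinates, the relaxation rate of the cover is comparable to the distance from the set where $\gcd(n,m)>1$ (Theorem 3). Following the discontinuities of a transfer function is a familiar device in such problems. What makes it decisive here is a parity property of folded tori: every point has an odd number of regular preimages.

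Section \ref{sec:peeling} reviews the construction of the cover. In Sec. \ref{sec:torus} we define $(m,\ell)$ and solve the equation that governs splitting. Laminar and chaotic flows are lifted in Secs. \ref{sec:rigid} and \ref{sec:chaos}, and rates are estimated in Sec. \ref{sec:rates}. Section \ref{sec:application} treats three-branch maps, and Sec. \ref{sec:summary} is a summary.

\section{Review of Peeling Bifurcations}
\label{sec:peeling}

Write points of $\R^3$ as $(w,z)$ with $w$ complex, and place the axis at $w=w_0>0$. The $n$-fold cover, $n\ge2$, has coordinates $(W,z)$ with $W^n=w-w_0$. It consists of $n$ sheets, cut along the half plane $w>w_0$ and glued cyclically.

The image flow circulates about the line $w=0$. As in \cite{LGJ}, we replace it by its branched manifold \cite{Bir83}, which meets the half plane $w>0$ in a circle $\T=\R/\Z$ with return map $f$. During the bifurcation the axis punctures this circle at two points $a,b$. They bound the arc $I=[a,b)$ that lies in the cut. A trajectory moves to the next sheet each time it passes through $I$, so the return map of the cover is
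\begin{equation}
F(x,j)=\bigl(f(x),\,j+\one_I(x)\bigr)
\label{eq:F}
\end{equation}
on $\T\times\Z_n$. For $n=2$ this is the lifting rule of \cite{LGJ}.

Bending the axis moves $a$ and $b$ independently, so we allow every arc, represented by real numbers $a<b<a+1$. The limiting arcs $I=\emptyset$ and $I=\T$ describe an axis outside the attractor and an axis in the hole.

A step function has finitely many jumps. Equalities between step functions, or between unions of arcs, are understood up to finitely many points. Suppose that a step function $u:\T\to\Z_e$ and a constant $\kappa$ satisfy
\begin{equation}
\one_I=u\circ f-u+\kappa \pmod e .
\label{eq:coh}
\end{equation}
If $e$ divides $n$, then the \emph{bands}
\begin{equation}
X_i=\{(x,j):\ j-u(x)\equiv i \bmod e\}
\label{eq:bands}
\end{equation}
satisfy $F(X_i)\subset X_{i+\kappa}$, and for $e\ge2$ the cover is not mixing. We shall find all solutions of Eq. (\ref{eq:coh}) and then show that they are the only obstruction.

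\section{Flows on a Torus}
\label{sec:torus}

Throughout, $f$ is a continuous circle map of degree one, strictly monotone between finitely many turning points, and $\tilde f:\R\to\R$ is a fixed lift. Put $\eps(x)=+1$ where $f$ is locally increasing, $-1$ where it is locally decreasing, and $0$ at turning points. Call $x$ \emph{regular} if $\eps(x)\ne0$.

The graph of $\tilde f$ crosses each level once more upward than downward, so
\begin{equation}
\sum_{f(x)=y}\eps(x)=1 .
\label{eq:degree}
\end{equation}
The number $N(y)$ of regular preimages of $y$ is therefore odd. Let $U=\{y:N(y)=1\}$ be the part of the circle that is not folded over. For $y\in U$ let $g(y)$ be the regular preimage. The map $g$ is injective, and $\eps(g(y))=+1$. Regular preimages persist under small changes of $y$, and $N$ changes only at images of turning points. Hence $U$ is a finite union of closed arcs and points, and $g$ is continuous. Writing $g^k(y)$ presupposes that $y,\dots,g^{k-1}(y)\in U$.

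The punctures can be connected in two ways.

\medskip\noindent\emph{Laminar connection.} One puncture is $g^k$ of the other, with $k\ge1$. If $a=g^k(b)$ and $\tilde f^k(a)=b+r$, the \emph{index} is $(m,\ell)=(k,r)$. If $b=g^k(a)$ and $\tilde f^k(b)=a+r$, it is $(-k,-r)$.

\medskip\noindent\emph{Periodic connection.} Some point $p$ has exactly three regular preimages $p_a,p_b,p_0$, and
\[
a=g^{\alpha-1}(p_a),\quad b=g^{\beta-1}(p_b),\quad p=g^{q-1}(p_0)
\]
with $\alpha,\beta,q\ge1$. Thus both punctures land on a periodic orbit that visits the fold once. Let $\eps_a,\eps_b,\eps_0$ be the signs at the three preimages. Exactly one is negative, by Eq. (\ref{eq:degree}). Define integers $r_a,r_b,r_0$ by
\[
\tilde f^\alpha(a)=p+r_a,\quad \tilde f^\beta(b)=p+r_b,\quad \tilde f^q(p)=p+r_0 .
\]
If $\eps_0=+1$, the index is
\begin{equation}
(m,\ell)=(\alpha-\beta+\eps_aq,\ r_a-r_b+\eps_ar_0).
\label{eq:index}
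\end{equation}
If $\eps_0=-1$, it is $m=\gcd(2,\alpha+\beta+q)$, $\ell=r_a+r_b+r_0$.

\medskip
When there is no connection we set $(m,\ell)=(1,0)$.

\claim{Proposition 1}{Suppose that $g$ has no periodic orbit. Then the punctures have at most one connection. For $e\ge2$, Eq. (\ref{eq:coh}) has a solution if and only if $e$ divides $m$, and then $\kappa\equiv-\ell \pmod e$.}

\pf \emph{Uniqueness.} Two laminar connections would produce a periodic orbit of $g$. In a periodic connection, $p$ is the first of $f(a),f^2(a),\dots$ outside $U$, so $p,\alpha,\beta,q$ are determined. Only $p_0$ lies on the cycle of $p$. The tails $a,\dots,p_a$ and $b,\dots,p_b$ therefore consist of nonperiodic points, and they are disjoint. Neither puncture then lies on the forward orbit of the other, which excludes a laminar connection.

\emph{Necessity.} Let $u$ be a solution, and let $D(x)=u(x+)-u(x-)\in\Z_e$ be its jump at $x$. The jumps sum to zero. The jump of $u\circ f$ at $x$ is $\eps(x)D(f(x))$, so
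\begin{equation}
\eps(x)D(f(x))-D(x)=
\begin{cases}
1,&x=a,\\ -1,&x=b,\\ 0,&\text{otherwise.}
\end{cases}
\label{eq:jump}
\end{equation}
Let $S$ be the support of $D$, which is finite and nonempty. Let $S'$ be the set of regular preimages of points of $S$. By Eq. (\ref{eq:jump}), $S$ and $S'$ can differ only at $a$ and $b$. Consequently
\begin{equation}
\sum_{y\in S}\bigl(N(y)-1\bigr)=|S'|-|S|\le2 .
\label{eq:count}
\end{equation}
Every term is even and nonnegative, so the sum is $0$ or $2$.

If the sum is $0$, then $S\subset U$ and $g$ maps $S$ bijectively onto $S'$. Since $g$ has no periodic orbit, $S\ne S'$. Thus $S'\setminus S$ consists of one puncture, say $c$, and $S\setminus S'$ of the other. Under iteration of $g$ every point of $S$ leaves $S$, necessarily at $c$. By injectivity $S=\{f(c),\dots,f^k(c)\}$, and $f^k(c)$ is the other puncture. This is a laminar connection. Equation (\ref{eq:jump}) gives $D=1$ on $S$ if $c=a$, and $D=-1$ if $c=b$. The jumps sum to $m$, so $e$ divides $m$.

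If the sum is $2$, then $S'$ is the disjoint union of $S$ and $\{a,b\}$. One point $p\in S$ has $N(p)=3$, and the others lie in $U$. Since $f(S')\subset S$, every forward orbit in $S'$ enters a cycle. This cycle contains $p$, for otherwise it would be a periodic orbit of $g$. Now start from each regular preimage of $p$ and apply $g$ until $a$, $b$, or $p$ is reached. These three paths exhaust $S'$. Each of $a,b,p$ ends one of them, because each reaches $p$ in positive time. This is a periodic connection.

Following Eq. (\ref{eq:jump}) along the three paths gives
\[
\eps_aD(p)=1,\quad \eps_bD(p)=-1,\quad \eps_0D(p)=D(p).
\]
If $\eps_0=+1$, then $D=\eps_a$ at the $q$ points of the cycle. Also $D=1$ and $D=-1$ at the $\alpha-1$ and $\beta-1$ points of the two tails that belong to $S$. The jumps again sum to $m$. If $\eps_0=-1$, then $\eps_a=\eps_b=1$, which forces $e=2$, and the number $\alpha+\beta+q-2$ of jumps must be even. In both cases $e$ divides $m$.

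In every case $D$ has been determined. So $u$ is unique up to a constant, and $\kappa$ is unique.

\emph{Sufficiency.} For real $y$, let $[y]$ denote the function $x\mapsto\lfloor x-y\rfloor$ on $\R$. Then $\one_I=[a]-[b]$, and $[y+r]=[y]-r$ for integers $r$. Counting the crossings of each level $y+r$ gives
\begin{equation}
[y]\circ\tilde f=\sum_{\tilde f(x)=y}\eps(x)\,[x].
\label{eq:floor}
\end{equation}
For a laminar connection take $u=\sum_{i=1}^k[\tilde f^ia]$ or $u=-\sum_{i=1}^k[\tilde f^ib]$, according to its direction. For a periodic connection take
\[
u=\sum_{i=1}^{\alpha-1}[\tilde f^ia]-\sum_{i=1}^{\beta-1}[\tilde f^ib]+\eps_a\sum_{i=1}^{q}[\tilde f^ip].
\]
Composition with $\tilde f$ lowers each $i$ by one, with the single exception
\begin{align*}
[\tilde f^qp]\circ\tilde f={}&\eps_0[\tilde f^{q-1}p]+\eps_a\bigl([\tilde f^{\alpha-1}a]+r_a-r_0\bigr)\\
&+\eps_b\bigl([\tilde f^{\beta-1}b]+r_b-r_0\bigr).
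\end{align*}
The sums telescope, and we obtain
\begin{equation}
u\circ\tilde f-u=\one_I+\ell,\qquad u(x+1)=u(x)+m .
\label{eq:explicit}
\end{equation}
These identities hold over $\Z$, except when $\eps_0=-1$, where they hold modulo $2$. If $e$ divides $m$, then $u$ descends to $\T$ modulo $e$ and solves Eq. (\ref{eq:coh}) with $\kappa=-\ell$.\eop

\section{Lifts of Rigid Rotations}
\label{sec:rigid}

For $\tilde f(x)=x+\Omega$ with $\Omega$ irrational, $U$ is the whole circle and only laminar connections occur.

\claim{Theorem 1}{If $b-a=m\Omega-\ell$ with integers $m,\ell$, the $n$-fold cover has exactly $\gcd(n,m,\ell)$ minimal components. Otherwise it is minimal.}

\pf The map $F$ is an interval exchange without periodic points. It therefore splits into finitely many minimal components, each a finite union of arcs \cite{Kat95}. Let their number be $d$. Each projects onto $\T$, so $\Z_n$ permutes them transitively, and $d$ divides $n$. The fiber of a chosen component over $x$ is a coset $u(x)+d\,\Z_n$. Its invariance is Eq. (\ref{eq:coh}) with $e=d$ and $\kappa=0$. By Proposition 1, $d$ divides $m$ and $\ell$. Conversely, for $e=\gcd(n,m,\ell)$ the $e$ sets (\ref{eq:bands}) are invariant, so $d\ge e$.\eop

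The minimality criterion was proved for prime $n$ in \cite{Fer21} and stated for general $n$ as Conjecture 1 of that preprint. It is closely related to the measurable classification of \cite{Gue06}. We include it for comparison. In the laminar case the exceptional values of $b-a$ are dense, and we shall see that folding removes all but finitely many connections.

\section{Lifts of Chaotic Attractors}
\label{sec:chaos}

We say that $f$ \emph{wraps} if every interval $J\subset\R$ of positive length has an image $\tilde f^t(J)$ of length greater than one. All later images then have this property too, since $\tilde f(x+1)=\tilde f(x)+1$ and $\tilde f$ is nowhere locally constant. The next lemma shows that wrapping holds for a chaotic attractor that fills the torus and carries more than one rotation number.

\claim{Lemma 1}{(i) If $f$ is transitive and its rotation interval is not a point, then $f$ wraps. (ii) If $f$ wraps, there is a largest $M\ge0$ for which $g^M$ has nonempty domain. In particular, $g$ has no periodic orbit.}

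\pf (i) Let $J$ be an arc. By transitivity $f^k(J)$ meets $J$ for some $k\ge1$, so $\bigcup_tf^t(J)$ has at most $k$ components. It is dense, and so omits only finitely many points. Every rational in the rotation interval is the rotation number of a periodic orbit \cite{Mis82}. Hence $J$ contains two points with different rotation numbers, and their lifted orbits separate without bound.

(ii) Take two disjoint arcs, and $t$ so large that both have lifted images longer than one. On each arc $\tilde f^t$ crosses a lift of any given $y$. The orbit of a crossing point contains no turning point before time $t$. So $y$ has two backward orbits of length $t$ made of regular points. If $g^t(y)$ were defined, it would have only one.\eop

\claim{Theorem 2}{Suppose that $f$ wraps, and let $(m,\ell)$ be the index of $I$. Put
\[
e=\gcd(n,m),\qquad d=\gcd(n,m,\ell).
\]
(i) The cover is the union of $e$ bands $X_i$, $i\in\Z_e$, each a finite union of arcs. For every arc $J\subset X_i$,
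\[
F^t(J)=X_{i-t\ell}\quad\text{for all large }t .
\]
Thus there are exactly $d$ attractors, each made of $e/d$ cyclically permuted bands, and the cover is mixing if and only if $e=1$.\\
(ii) We have $1\le|m|\le2M+1$. The pairs $(a,b)$ with a connection form a compact union of finitely many curves and points.}

We call $I$ \emph{resonant} when $e>1$. By (ii), there are no resonances if all prime factors of $n$ exceed $2M+1$. If $U$ is empty, there are none for any $n$.

The proof uses transfer operators. A transitive, piecewise monotone graph map of positive entropy is conjugate to a map of constant slope \cite{Par66,Als15}. A wrapping map is transitive, and it has positive entropy because two disjoint arcs eventually cover the circle. Theorem 2 is invariant under orientation-preserving conjugacy. We may therefore assume that $f$ is piecewise linear with $s=\min|f'|>1$.

Let $BV$ be the space of complex functions of bounded variation on $\T$, with norm $\|\varphi\|=\var\varphi+\|\varphi\|_1\ge\sup|\varphi|$. For $\omega^n=1$ put $\chi=\omega^{\one_I}$ and
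\[
L\varphi(y)=\sum_{f(x)=y}\frac{\varphi(x)}{|f'(x)|},\qquad L_\omega\varphi=L(\chi\varphi).
\]
Since every arc eventually covers $\T$, the standard theory \cite{Hof82,Liv95} provides an invariant density $h\in BV$ with $\inf h>0$, and constants $C_0\ge1$ and $\gamma<1$, such that
\begin{equation}
\Bigl\|L^t\varphi-h\!\int\!\varphi\Bigr\|\le C_0\gamma^t\|\varphi\| .
\label{eq:mix}
\end{equation}
In particular, the measure $d\mu=h\,dx$ is mixing.

After increasing $C_0$ and $\gamma<1$, we also have the Lasota--Yorke inequality
\begin{equation}
\|L_\omega^t\varphi\|\le C_0\bigl(\gamma^t\|\varphi\|+\|\varphi\|_1\bigr),
\label{eq:LY}
\end{equation}
uniformly in $I$. To check the uniformity, divide $\T$ into arcs $Z$, independent of $I$, on which $f^t$ is linear and $f,\dots,f^t$ are injective. On each of them the weight $\chi^{(t)}=\prod_{i<t}\chi\circ f^i$ has variation at most $4t$. Since $\sup_Z|\varphi|\le\var_Z\varphi+|Z|^{-1}\int_Z|\varphi|$,
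\begin{align*}
\var L_\omega^t\varphi&\le s^{-t}\sum_Z\bigl(\var_Z\varphi+(4t+2)\sup\nolimits_Z|\varphi|\bigr)\\
&\le(4t+3)s^{-t}\var\varphi+C_t\|\varphi\|_1 .
\end{align*}
Fix $t$ with $(4t+3)s^{-t}<1$ and iterate, using $\|L_\omega\varphi\|_1\le\|\varphi\|_1$. This gives Eq. (\ref{eq:LY}). It follows that the spectral radius of $L_\omega$ is at most one, and that its spectrum outside the disk of radius $\gamma$ consists of isolated eigenvalues \cite{Hen93}.

The operator $P\psi=L(h\psi)/h$ is the adjoint of $\psi\mapsto\psi\circ f$ in $L^2(\mu)$, whose norm we write $\|\cdot\|_2$. If $L_\omega(h\psi)=\lambda h\psi$, then $P(\chi\psi)=\lambda\psi$, and expanding the square gives
\begin{equation}
\|\chi\psi-\lambda\,\psi\circ f\|_2^2=(1-|\lambda|^2)\,\|\psi\|_2^2 .
\label{eq:defect}
\end{equation}

\claim{Lemma 2}{Let $\omega$ have order $e'$. Suppose that $\chi\psi=\lambda\,\psi\circ f$ almost everywhere, with $0\ne\psi\in BV$ and $|\lambda|=1$. Then $\psi=\mathrm{const}\cdot\omega^u$ and $\lambda=\omega^\kappa$, where $(u,\kappa)$ solves Eq. (\ref{eq:coh}) modulo $e'$.}

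\pf We have $\psi^{e'}=\lambda^{e'}\psi^{e'}\circ f$. Since $\mu$ is mixing, $\psi^{e'}$ is constant and $\lambda^{e'}=1$. A function of bounded variation with finitely many values is a step function. Comparing exponents gives Eq. (\ref{eq:coh}).\eop

\noindent\emph{Proof of Theorem 2.} (i) Define the $X_i$ by Eq. (\ref{eq:bands}), with $u$ from Proposition 1, or $u=0$ if $e=1$. For a density $\Phi$ on $\T\times\Z_n$ put $\Phi_\omega(x)=\sum_j\omega^j\Phi(x,j)$. The transfer operator of $F$ acts on $\Phi_\omega$ as $L_\omega$.

If $\omega^e\ne1$, the order of $\omega$ does not divide $m$. By Eq. (\ref{eq:defect}), Lemma 2, and Proposition 1, $L_\omega$ has no eigenvalue on the unit circle, so $L_\omega^t\to0$. If $\omega^e=1$, then Eq. (\ref{eq:coh}) gives $L_\omega(\omega^u\varphi)=\omega^{u-\ell}L\varphi$.

Let $\Phi$ be the indicator of an arc $J\subset X_i$, and let $\Phi^t$ be its image after $t$ steps. For $\omega^e=1$ we have $\Phi_\omega=\omega^{i+u}\one_J$. Equation (\ref{eq:mix}) and Fourier inversion then give
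\[
\Phi^t-\frac en\,|J|\,h\,\one_{X_{i-t\ell}}\longrightarrow0
\]
uniformly. As $\inf h>0$, the density $\Phi^t$ is eventually positive on all of $X_{i-t\ell}$. Hence $F^t(J)=X_{i-t\ell}$. The map $i\mapsto i-\ell$ has $d$ orbits on $\Z_e$.

(ii) A laminar connection has $k\le M$, and a periodic one has $\alpha,\beta,q\le M+1$. This gives $|m|\le2M+1$. (If $M=0$ and $\eps_0=-1$, then $m=\gcd(2,3)=1$.) If $m$ were zero, the function $u$ in Eq. (\ref{eq:explicit}) would be an integer-valued function on $\T$. Integration against $\mu$ would give $\mu(I)=-\ell$, contradicting $0<\mu(I)<1$.

Laminar connections lie on the graphs of $g,\dots,g^M$, whose domains are finite unions of closed arcs and points. Periodic connections are finite in number, because an expanding piecewise linear map has finitely many points of period at most $M+1$.\eop

\section{Relaxation Rates}
\label{sec:rates}

Close to a resonance the cover is mixing but slow. We now measure this for a piecewise linear wrapping map with $\min|f'|>1$. Define
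\[
\Gamma(I)=1-\max_{\omega^n=1,\ \omega\ne1}\ (\text{spectral radius of }L_\omega).
\]
The asymmetric part of a density on the cover consists of its components $\Phi_\omega$ with $\omega\neq1$. Thus $1-\Gamma$ is the slowest exponential rate, per revolution, at which asymmetry decays.

Let $\mathcal R_n$ consist of the resonant arcs together with $\emptyset$ and $\T$. These are exactly the arcs for which Eq. (\ref{eq:coh}) is solvable modulo some divisor $e\ge2$ of $n$. Put $\dist(I,\mathcal R_n)=\inf_{I'\in\mathcal R_n}|I\triangle I'|$.

\claim{Theorem 3}{There is a constant $C$, depending only on $f$ and $n$, such that for every arc $I$
\begin{equation}
C^{-1}\dist(I,\mathcal R_n)\le\Gamma(I)\le C\dist(I,\mathcal R_n).
\label{eq:rate}
\end{equation}}

The upper bound is a perturbation estimate of the type found in \cite{Kel09}. The substance of the theorem is the lower bound, which says that slow relaxation occurs only near $\mathcal R_n$. It needs the following error bound, in the spirit of Hoffman's \cite{Hof52}.

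\claim{Lemma 3}{Fix $K_0$ and a divisor $e\ge2$ of $n$. There is $c>0$ with the following property. For every $I$, every $\kappa$, and every step function $u$ with at most $K_0$ jumps, Eq. (\ref{eq:coh}) fails on a set of length at least $c\dist(I,\mathcal R_n)$.}

\pf There are finitely many choices for $\kappa$ and for the successive values of $u$ on $[0,1)$. Fix one. The remaining parameters are $a$, $b$, and the jump positions $y_i$. They range over the compact convex polytope
\[
0\le a\le1,\quad a\le b\le a+1,\quad 0\le y_1\le\dots\le y_{K_0}\le1 .
\]
The length $\Theta$ of the set where Eq. (\ref{eq:coh}) fails is continuous on this polytope. It is also piecewise affine. Indeed, the jump positions of $\one_I$, $u$, and $u\circ f$ are affine in the parameters, and keep their order, on each cell of a finite polyhedral subdivision.

Triangulate so that $\Theta$ is affine on each simplex, and let $\Theta_0$ be its least positive value at a vertex. At any point, $\Theta\ge\Theta_0\nu$, where $\nu$ is the total barycentric weight of the vertices with $\Theta>0$. If $\nu=1$, we are done, since $\dist(I,\mathcal R_n)\le1$. Otherwise the point lies within a constant times $\nu$ of the face spanned by the other vertices. On that face $\Theta=0$, so the corresponding arcs belong to $\mathcal R_n$.\eop

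\noindent\emph{Proof of the lower bound.} Suppose it fails. Then there are arcs $I_k$ for which $\Gamma_k=\Gamma(I_k)$ satisfies $\Gamma_k/\dist(I_k,\mathcal R_n)\to0$. In particular $\Gamma_k\to0$. Along a subsequence, for one $\omega$ of order $e\ge2$, there are eigenfunctions $h\psi_k$ of $L_\omega$ with eigenvalues $\lambda_k$, where
\[
|\lambda_k|=1-\Gamma_k,\qquad\|\psi_k\|_2=1 .
\]
Apply Eq. (\ref{eq:LY}) with a fixed $t$ such that $C_0\gamma^t\le1/4$. It shows that the $\psi_k$ are bounded in $BV$.

By Helly's theorem we may assume that $\psi_k\to\psi$ in $L^2$, that $\lambda_k\to\lambda$, and that the endpoints of $I_k$ converge. By Eq. (\ref{eq:defect}) the limit satisfies the hypothesis of Lemma 2. After a change of phase, $\psi$ takes values in the set $E$ of $e$th roots of unity, and $\lambda=\omega^\kappa$. The functions $v_k=\dist(\psi_k,E)$ are therefore bounded in $BV$, and $\int v_k\,d\mu\to0$.

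Put $\tau=\frac14\sin(\pi/e)$, so that distinct points of $E$ are at least $8\tau$ apart. Let $B_k=\{v_k>\tau\}$. We first show that
\begin{equation}
\mu(B_k)=O(\Gamma_k).
\label{eq:bad}
\end{equation}
Iterating Eq. (\ref{eq:defect}) gives
\[
\|\chi_k^{(t)}\psi_k-\lambda_k^t\,\psi_k\circ f^t\|_2\le t\sqrt{2\Gamma_k}.
\]
The weight $\chi_k^{(t)}$ takes values in $E$, and $\lambda_k^t\to\lambda^t\in E$. For fixed $t$ and large $k$, Chebyshev's inequality then gives $|v_k\circ f^t-v_k|\le\tau/2$ outside a set of measure $32t^2\Gamma_k/\tau^2$. Outside this set, $v_k>\tau/2$ on $f^{-t}B_k$. By invariance of $\mu$,
\[
\mu(B_k)\le\frac2\tau\int_{B_k}P^tv_k\,d\mu+\frac{32t^2}{\tau^2}\,\Gamma_k .
\]
By Eq. (\ref{eq:mix}), $\sup P^tv_k\le\int v_k\,d\mu+C_1\gamma^t$, with $C_1$ independent of $k$. Fix $t$ with $C_1\gamma^t\le\tau/8$. For large $k$ the first term on the right is at most $\mu(B_k)/2$, and Eq. (\ref{eq:bad}) follows.

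For $x\notin B_k$, let $\omega^{u_k(x)}$ be the point of $E$ within $\tau$ of $\psi_k(x)$. Each change in the value of $u_k$ uses at least $6\tau$ of the variation of $\psi_k$. So $u_k$ extends to a step function with at most $K_0$ jumps, where $K_0$ is independent of $k$.

Remove $B_k$, $f^{-1}B_k$, and the set where $|\chi_k\psi_k-\lambda_k\psi_k\circ f|>\tau$. By Eqs. (\ref{eq:defect}) and (\ref{eq:bad}), their total measure is $O(\Gamma_k)$. On what remains, for large $k$,
\[
\bigl|\omega^{\one_{I_k}+u_k}-\omega^{\kappa+u_k\circ f}\bigr|\le4\tau ,
\]
so these two roots of unity coincide. Thus Eq. (\ref{eq:coh}) fails only on a set of length $O(\Gamma_k)$. Lemma 3 gives $\dist(I_k,\mathcal R_n)=O(\Gamma_k)$, a contradiction.\eop

\noindent\emph{Proof of the upper bound.} Let $I'\in\mathcal R_n$ and $\eta=|I\triangle I'|$. Take a solution $(u,\kappa)$ for $I'$ modulo a divisor $e\ge2$ of $n$, and take $\omega$ of order $e$. Then
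\[
\omega^{-u}L_\omega(\omega^u\varphi)=\omega^\kappa Q\varphi,\qquad Q\varphi=L(\omega^{\one_I-\one_{I'}}\varphi).
\]
The function $u$ has at most $3M+1$ jumps. So $Q$ satisfies Eq. (\ref{eq:LY}) after $C_0$ is increased by a fixed factor. Moreover $\|Q\varphi-L\varphi\|_1\le2\eta\|\varphi\|$.

Put $\Lambda=4C_0$, and fix $t$ with $3C_0\Lambda\gamma^t\le1/2$. We may assume that $8C_0\Lambda t\eta\le1/2$, since $\Gamma\le1$. Suppose that $\int\varphi=1$ and $\|\varphi\|\le\Lambda$. Then $\|Q^i\varphi\|\le2C_0\Lambda$ for all $i$, and telescoping gives $\|Q^i\varphi-L^i\varphi\|_1\le4C_0\Lambda i\eta$. Hence
\[
\Bigl|\int Q^{2t}\varphi\Bigr|\ge1-8C_0\Lambda t\eta\ge\tfrac12 .
\]
Applying Eq. (\ref{eq:LY}) to $Q^t\varphi$, and Eq. (\ref{eq:mix}) to $L^t\varphi$, we also get
\[
\|Q^{2t}\varphi\|\le C_0\bigl(1+3C_0\Lambda\gamma^t+4C_0\Lambda t\eta\bigr)\le\Lambda/2 .
\]
So $Q^{2t}$ preserves the cone $\|\varphi\|\le\Lambda|\int\varphi|$, which contains the constants. On this cone it multiplies $|\int\varphi|$ by at least $1-8C_0\Lambda t\eta$. The spectral radius of $Q^{2t}$, and hence that of $Q$, is at least this large. Therefore $\Gamma(I)\le8C_0\Lambda t\eta$.\eop

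For a smooth wrapping map, Theorem 3 applies in the constant-slope coordinate. There $\mu$ is the measure of maximal entropy, which in general differs from the natural measure.

\section{Application to Three-Branch Maps}
\label{sec:application}

The model return map of \cite{LGJ} is, in our units,
\[
\tilde f(x)=x+\Omega+\frac K{2\pi}\sin2\pi x,\qquad K>1 .
\]
The image of its decreasing branch has length
\[
\pi^{-1}\bigl(\sqrt{K^2-1}-\arccos K^{-1}\bigr).
\]
This exceeds one for $K>K_*\approx4.603$, and then $U$ is empty. For every wrapping map in this range, all covers are mixing at all positions of the two punctures.

Shallower folds can resonate. Measure $x$ from the outer equator of the torus, so that a vertical axis cuts out $I=[-\sigma,\sigma)$ with $0<\sigma<1/2$. Consider
\begin{equation}
\tilde f(x)=
\begin{cases}
\Omega+2x,&-\frac25\le x\le\frac25,\\[2pt]
\Omega+2-3x,&\phantom{-}\frac25\le x\le\frac35,
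\end{cases}
\label{eq:pl}
\end{equation}
with $1/10<\Omega\le1/5$.

This map wraps. An interval with at most one interior turning point grows by a factor of at least $6/5$, so every interval eventually contains a whole monotone lap. The increasing lap has an image of length $8/5$. The decreasing lap is contained in its own image $[\Omega+\frac15,\Omega+\frac45]$, so its images are nested. Their right ends move away from the repelling fixed point $1-\Omega<\Omega+\frac45$ until they contain an increasing lap.

Here $U=[\Omega-\frac15,\Omega+\frac15]$ and $g(y)=(y-\Omega)/2$, so $g(U)=[-\frac1{10},\frac1{10}]$. On this last interval $\tilde f$ moves points to the right. A laminar connection therefore runs from $-\sigma$ to $\sigma$, with $2^k(\Omega-\sigma)=\Omega+\sigma$. Such connections occur exactly at
\begin{equation}
\sigma_k=\Omega\,\frac{2^k-1}{2^k+1},\qquad\text{provided }\sigma_k\le\tfrac1{10},
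\label{eq:sigma}
\end{equation}
and have index $(k,0)$. For any $n$, choose $\Omega$ close enough to $1/10$. Then at $\sigma=\sigma_n$ the $n$-fold cover splits into $n$ attractors, although the axis is still inside the image.

For $\Omega=1/8$ we can list all resonances of the sweep. Equation (\ref{eq:sigma}) allows $k\le3$, with $\sigma_2=3/40$ and $\sigma_3=7/72$. A periodic connection with $q\ge2$ would require $p\in g(U)\setminus U=[-\frac4{40},-\frac3{40})$ and also $p\in f(U)=[-\frac1{40},\frac{31}{40}]$. These arcs are disjoint. So $p$ is one of the two fixed points, $7/8$ or $17/32$.

The other preimages of $7/8$ are $3/8$ and $5/12$. Both lie outside $U$, so $\alpha=\beta=1$ and $|m|=1$. The other preimages of $17/32$ are $-19/64\notin U$ and $13/64\in U$. One puncture must then be $-19/64$, and the other must be $13/64$ or lie in $g(U)$. No arc $[-\sigma,\sigma)$ qualifies. Periodic resonances do occur off this sweep. The arc $[\frac5{128},\frac{45}{64})$ has index $(2,0)$, with $u$ the indicator of $(\frac{13}{64},\frac{17}{32})$.

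The sweep crosses the resonance lines $b=2^ka+(2^k-1)\Omega$ transversally. By Theorem 2(ii) it stays away from all other resonant arcs. Theorem 3 now gives, uniformly in $0<\sigma<1/2$,
\[
\Gamma\asymp
\begin{cases}
\sigma(\frac12-\sigma)\,|\sigma-\frac3{40}|,&n=2,\\[2pt]
\sigma(\frac12-\sigma)\,|\sigma-\frac7{72}|,&n=3,\\[2pt]
\sigma(\frac12-\sigma),&\gcd(n,6)=1,
\end{cases}
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants. On a round torus, $\sigma$ grows like the square root of the depth to which the axis has entered. So does the relaxation rate at the onset of peeling.

\section{Summary}
\label{sec:summary}

The peeling bifurcation of a toroidal chaotic attractor is governed by two integers. Because each point of the branch circle has an odd number of regular preimages, the boundary between bands of a cover can be arranged in only two ways. Either one puncture flows into the other through the unfolded region, or both land on a periodic orbit that visits the fold once. The index $(m,\ell)$ of the connection gives $\gcd(n,m,\ell)$ attractors and $\gcd(n,m)$ bands. At all other positions the cover is mixing. For piecewise linear expanding maps its relaxation rate is comparable to the distance from resonance, throughout the bifurcation.

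These statements concern the branched manifold, with an axis that punctures it twice. We have not proved that the van der Pol flow of \cite{LGJ} reduces to a wrapping map. We have also not determined how the finite thickness of an attractor modifies a resonance, or the rate for the natural measure of a smooth map with critical points.

\end{document}
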